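\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\hrc}{\textsc{hrc}}
\newcommand{\hrg}{\textsc{hrg}}
\newcommand{\bq}{\mathbf{q}}

\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\begin{document}
\title{One post is enough: Optimal near-feasible stable matchings\\ for the Hospitals / Residents problem with Couples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every instance of the {\sc Hospitals / Residents problem with Couples} (\hrc) has a stable matching once each hospital's capacity is changed by at most 1 and the total capacity is increased by at most 1. Both bounds are optimal, and the couples' preferences are arbitrary. This answers a question of Nguyen and Vohra, whose bound of 2 per hospital had been lowered to 1 only for sub-responsive and sub-complete couples. For groups of up to $s$ doctors we obtain the same statement with $s-1$ in place of 1. The proof applies Sperner's lemma to the cells of a grid of admission cutoffs.

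We also show that the bound of $s-1$ per hospital is optimal for every $s$, and that for couples it does not suffice to add at most one post to each hospital. Finding the promised matching lies in PPAD, and hence is PPAD-complete by a recent hardness result of Cs\'aji. For sub-responsive and sub-complete couples, both optimal bounds can be achieved in linear time.
\end{abstract}

\section{Introduction}
\label{sec:intro}
\subsection{Background}
Centralised schemes that allocate junior doctors to hospitals aim for a \emph{stable} matching, in which no participants would gain by making their own arrangements. If all doctors apply individually, such a matching exists and is easy to compute \cite{GS62}. If couples may rank pairs of hospitals, we arrive at the {\sc Hospitals / Residents problem with Couples} (\hrc). Now there may be no stable matching \cite{Rot84}, and it is NP-complete to tell whether there is one \cite{Ron90}.

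Capacities, however, are often slightly negotiable. A matching that is stable for capacities close to the reported ones is called a \emph{near-feasible} stable matching. In this paper we determine how much flexibility is needed to guarantee one.

\subsection{Related work}
Nguyen and Vohra \cite{NV18} proved that it always suffices to change each capacity by at most 2, with the total capacity increasing by between 0 and 4. They obtain a fractional solution from Scarf's lemma \cite{Sca67} and round it iteratively. They left open whether 2 can be replaced by 1.

Cs\'aji, Manlove, McBride and Trimble \cite{CMMT} achieved the bound 1, in linear time, for couples that are \emph{sub-responsive} and \emph{sub-complete}. Roughly, the two members of such a couple have separate rankings, and accept every combination of their acceptable hospitals. That theorem does not bound the change in total capacity.

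Wu, Xu and Bir\'o \cite{WXB26} recently considered the model in which both members of a couple are matched or neither is. Keeping the bound 2 per hospital, they lowered the total increase to at most 1, and they showed that it cannot be lowered to 0. For sub-responsive and sub-complete couples they proved that it suffices to add at most one post to each hospital, with at most as many new posts as there are couples. They list two cases as open for general preferences \cite[Table~1]{WXB26}: capacity changes in $\{-1,0,1\}$, and capacity changes in $\{0,1\}$. On the computational side, Cs\'aji \cite{Csa26} proved that finding a near-feasible stable matching is PPAD-hard for every fixed allowance per hospital.

Rounding has also been used to obtain near-feasible solutions with multidimensional constraints \cite{NNT21}, in hypergraphs \cite{Csa25} and with fairness requirements \cite{CMV25}.

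\subsection{Our contributions}
Our main result, Theorem~\ref{thm:couples}, removes both hypotheses on the couples from the existence theorem of \cite{CMMT} and adds the optimal bound on the total. Every \hrc\ instance has a stable matching after each capacity is changed by at most 1 and the total capacity is increased by 0 or 1. Couples may apply twice to the same hospital, and they may accept outcomes in which only one member is matched. The result is the case $s=2$ of Theorem~\ref{thm:groups}, which treats groups of up to $s$ doctors and has $s-1$ in both bounds.

We do not round a fractional solution. Instead we describe matchings by admission cutoffs (see, e.g., \cite{AL16}), and we label the cells, of all dimensions, of the grid of cutoff vectors. Sperner's lemma gives a chain of cells with distinct labels, and a counting argument shows that the vertex at the bottom of the chain is the solution we want. The way in which a hospital orders the joint applications is taken from \cite{NV18}. The count of how much demand can vary within a cell is in the spirit of Beck and Fiala \cite{BF81} and Budish \cite{Bud11}. The new ingredient is the labelling, which lets us apply this count to a cell and one of its facets together.

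Next, for sub-responsive and sub-complete couples, we achieve both optimal bounds in linear time (Theorem~\ref{thm:linear}). Here we use the reduction of \cite{CMMT} with a different rounding step.

We then prove a matching lower bound (Theorem~\ref{thm:lower}). It shows that allowing each capacity to drop by $\alpha$ or rise by $\beta$ guarantees stability if and only if $\alpha+\beta\ge 2s-2$ (Corollary~\ref{cor:windows}). Thus the first open case of \cite{WXB26} has a positive answer and the second has a negative one. Finally, our existence proof places the search problem in PPAD (Theorem~\ref{thm:ppad}). By \cite{Csa26}, it cannot be turned into a polynomial-time algorithm for general couples unless all of PPAD is solvable in polynomial time. Table~\ref{tab:results} collects the results.

\begin{table}[t]
\centering\small
\begin{tabular}{|l||c|c|l|}
\hline
{\bf Applicants} & {\bf Per hospital} & {\bf Total} & {\bf Stable matching}\\
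\hline\hline
General couples & $[-2,2]$ & $[0,4]$ & exists \cite{NV18}\\
Both or neither matched & $[-2,2]$ & $[0,1]$ & exists \cite{WXB26}\\
General couples & $[-1,1]$ & $[0,1]$ & exists [Thm.~\ref{thm:couples}]\\
General couples & $[0,2]$ & any & exists [Cor.~\ref{cor:windows}]\\
Sub-responsive couples & $[0,1]$ & any & may not exist [Thm.~\ref{thm:lower}]\\
\hline
Sub-resp.\ \& sub-complete & $[-1,1]$ & any & linear time \cite{CMMT}\\
Sub-resp.\ \& sub-complete & $[0,1]$ & $[0,\#\text{couples}]$ & linear time \cite{WXB26}\\
Sub-resp.\ \& sub-complete & $[-1,1]$ & $[0,1]$ & linear time [Thm.~\ref{thm:linear}]\\
\hline
Groups of size $\le s$ & $[1-s,s-1]$ & $[0,s-1]$ & exists [Thm.~\ref{thm:groups}]\\
Groups of size $\le s$ & $2s-2$ values & any & may not exist [Thm.~\ref{thm:lower}]\\
\hline
\end{tabular}
\caption{Earlier and new results. The middle columns give the permitted changes in capacity.}
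\label{tab:results}
\end{table}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} sets up the model and the form of Sperner's lemma that we need. Section~\ref{sec:pos} contains the existence theorems and the linear-time algorithm. The lower bound and PPAD-completeness are proved in Section~\ref{sec:neg}, and Section~\ref{sec:conc} lists some open problems.

\section{Preliminaries}
\label{sec:prelim}
\subsection{Notation, terminology and problem models}
An instance of the {\sc Hospitals / Residents problem with Groups} (\hrg) has a finite non-empty set $H$ of \emph{hospitals} and a finite set of \emph{doctors}, partitioned into \emph{groups}. It also has a \emph{capacity vector} $\bq\in\mathbb Z_{\ge0}^H$. As in \cite{WXB26,Csa26}, capacities may be zero; Remark~\ref{rem:zero} shows that this is necessary.

Each group $g$ has a strict ranking $\succ_g$ of a set of \emph{options}. An option is a map $e:g\to H\cup\{\emptyset\}$, where $\emptyset$ means unmatched. We say that $e$ \emph{sends} $r$ to $e(r)$, and that $e$ \emph{uses} $h\in H$ if it sends some doctor to $h$. The last option of every group is its \emph{null} option, which uses no hospital. Each hospital $h$ has a strict ranking $\succ_h$ of the doctors that some option sends to it, and $m$ is the total length of these rankings.

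\hrc\ is the case in which every group is a \emph{single doctor} or a \emph{couple} $(c_1,c_2)$. We write the options of a couple as ordered pairs.

A \emph{matching} $M$ selects an option $M(g)$ for each group $g$, so that the set $M(h)$ of doctors sent to $h$, its \emph{assignees}, has size at most $q_h$ for every $h\in H$. The hospital $h$ has $q_h-|M(h)|$ \emph{free posts}, and it is \emph{full} if it has none. A matching is \emph{stable} if no group blocks it. For \hrc\ we follow \cite{CMMT} in using the definition of McDermid and Manlove, in which $\emptyset$ is regarded as a hospital that always has free posts.

\begin{definition}[\cite{MM10}]
\label{def:mm}
A single doctor \emph{blocks} $M$ with a hospital $h$ if he prefers $h$ to his position in $M$, and $h$ has a free post or prefers him to an assignee. A couple \emph{blocks} $M$ with an option $(h_1,h_2)$ that it prefers to its option in $M$ if one of the following holds.
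\begin{enumerate}
\item[(i)] One member stays where he is, and the other member's new hospital has a free post or prefers him to an assignee other than his partner.
\item[(ii)] Both members move, $h_1\ne h_2$, and each $h_i$ has a free post or prefers $c_i$ to an assignee.
\item[(iii)] Both members move and $h_1=h_2=h$. Moreover $h$ has at least two free posts; or it has one and prefers some member to an assignee; or it is full and prefers $c_1$ and $c_2$, respectively, to two distinct assignees.
\end{enumerate}
\end{definition}

In instances with larger groups we use the natural choice-based definition. A group $g$ blocks $M$ with an option $e\succ_g M(g)$ if, for every $h\in H$, all doctors in $e^{-1}(h)$ are among the $q_h$ best doctors of $M(h)\cup e^{-1}(h)$.

Our positive results do not depend on these choices, as they yield the following stronger property.

\begin{definition}
A hospital $h$ \emph{refuses} a doctor $r$ in $M$ if $h$ is full and strictly prefers each of its assignees to $r$. The matching $M$ is \emph{firmly stable} if every option $e\succ_g M(g)$ of every group $g$ sends some doctor to a hospital that refuses him.
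\end{definition}

A firmly stable matching is stable. Indeed, if $h$ refuses $r$, then $r\notin M(h)$, there is no free post at $h$, and $r$ is not preferred to any assignee of $h$. This violates each of the blocking conditions above for an option that sends $r$ to $h$. The same observation applies to the definitions of \cite{BIS11,KPR13}.

\begin{definition}[\cite{CMMT}]
A couple $(c_1,c_2)$ is \emph{sub-responsive} if each member has a strict ranking of his possible positions, with $\emptyset$ last, such that any two non-null options that differ in just one member's position are ordered as in that member's ranking. It is \emph{sub-complete} if there are sets $B_1,B_2\subseteq H\cup\{\emptyset\}$ such that its non-null options are exactly the elements of $(B_1\times B_2)\setminus\{(\emptyset,\emptyset)\}$.
\end{definition}

\subsection{Sperner's lemma for cells}
Let $n=|H|$ and $H_0=H\cup\{\emptyset\}$. Given positive integers $T_h$ ($h\in H$), let $K=\prod_{h\in H}[0,T_h]$. A \emph{cell} is a product $Q=\prod_{h\in H}Q_h\subseteq K$ in which each $Q_h$ is either $\{k\}$ or $[k,k+1]$ for an integer $k$. In the second case the coordinate $h$ is \emph{free}. The \emph{dimension} of $Q$ is its number of free coordinates, and its \emph{vertices} are its integer points. A \emph{flag} is a chain of cells $Q^0\subset Q^1\subset\dots\subset Q^n$ with $\dim Q^i=i$.

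The centres $c(Q^0),\dots,c(Q^n)$ of the cells of a flag span a simplex. These simplices triangulate $K$; they form the barycentric subdivision of the grid. The next lemma is the cubical form of Sperner's lemma (cf.\ \cite{Kuh60}) for this triangulation. We include the standard proof because we reuse it in Section~\ref{sec:ppad}.

\begin{lemma}
\label{lem:sperner}
Suppose that each cell $Q$ has a label $\lambda(Q)\in H_0$ such that, for every $h\in H$,
\begin{enumerate}
\item[(B1)] if $Q_h=\{0\}$ then $\lambda(Q)\ne h$, and
\item[(B2)] if $Q_h=\{T_h\}$ then $\lambda(Q)\ne\emptyset$.
\end{enumerate}
Then some flag is \emph{fully labelled}, that is, each element of $H_0$ labels exactly one of its cells.
\end{lemma}
\begin{proof}
If $\lambda(Q)=h\in H$, obtain $F(c(Q))$ from $c(Q)$ by subtracting $\frac12$ from coordinate $h$. If $\lambda(Q)=\emptyset$, obtain it by adding $\frac12$ to every coordinate. Centres are half-integral, so $F(c(Q))\in K$ by (B1) and (B2). Extending $F$ affinely over each simplex gives a continuous map $F:K\to K$.

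Let $x=\sum_i\mu_i\,c(Q^i)$ be a point in the simplex of a flag. For $j\in H_0$, let $\pi_j$ be the sum of those $\mu_i$ with $\lambda(Q^i)=j$. Then $F(x)_h-x_h=(\pi_\emptyset-\pi_h)/2$. If the flag misses a label, then one $\pi_j$ is 0 and another is at least $1/n$, so $|\pi_\emptyset-\pi_h|\ge 1/(2n)$ for some $h$. Hence
\begin{equation}
\label{eq:approx}
\text{the flag is fully labelled whenever }\|F(x)-x\|_\infty<\tfrac1{4n}.
\end{equation}
Brouwer's theorem provides a point $x$ with $F(x)=x$.
\end{proof}

\section{Existence results and algorithms}
\label{sec:pos}
\subsection{Arbitrary preferences}
We begin with our main result.

\begin{theorem}
\label{thm:couples}
For every \hrc\ instance there is a capacity vector $\bq'$ with
\[
|q'_h-q_h|\le1\quad(h\in H),\qquad\qquad 0\le\sum_{h\in H}(q'_h-q_h)\le1,
\]
such that some matching is stable with respect to $\bq'$.
\end{theorem}

Neither 1 can be replaced by 0, since some instances have no stable matching. The theorem is the case $s=2$ of the following one.

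\begin{theorem}
\label{thm:groups}
Let $s\ge1$. For every \hrg\ instance in which each group has at most $s$ members, there is a capacity vector $\bq'$ with
\[
|q'_h-q_h|\le s-1\quad(h\in H),\qquad\qquad 0\le\sum_{h\in H}(q'_h-q_h)\le s-1,
\]
such that some matching is firmly stable with respect to $\bq'$.
\end{theorem}

\begin{proof}
We first reduce the theorem to finding a suitable vector of cutoffs. We then bound the variation of demand within a cell, define a labelling, and examine a fully labelled flag.

\paragraph{Cutoffs.}
For each hospital $h$, add $q_h+s$ \emph{placeholders}. These are single doctors whose only non-null option is $h$, and $h$ ranks them below all original doctors. Let $G$ be the set of all groups, including the placeholders.

Let $L_h$ be the list of all options, of all groups, that use $h$. We order $L_h$ by the worst doctor that an option sends to $h$, with better doctors first. Two options with the same worst doctor belong to the same group, and the one that this group prefers comes first. Let $T_h=|L_h|\ge1$ and $K=\prod_h[0,T_h]$.

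A \emph{cutoff vector} is an integer point $t\in K$. An option is \emph{open} at $t$ if, for every hospital $h$ that it uses, it is among the first $t_h$ entries of $L_h$. Null options are always open. Each group $g$ \emph{takes} its best open option, which we call $e_g(t)$. Let $y_h(t)$ be the number of doctors, including placeholders, that the taken options send to $h$.

\begin{claim}
\label{cl:stable}
For every cutoff vector $t$, the options taken by the original groups form a matching $M$ that is firmly stable with respect to the capacities $q'_h=y_h(t)$.
\end{claim}
\begin{claimproof}
Clearly $|M(h)|\le y_h(t)$. Let $g$ be an original group and let $e\succ_g M(g)$. Then $e$ is not open, so it uses a hospital $h$ and is not among the first $t_h$ entries of $L_h$. Let $r$ be the worst doctor that $e$ sends to $h$.

Consider any taken option $f$ that uses $h$, and let $r'$ be the worst doctor that it sends there. As $f$ is open, it precedes $e$ in $L_h$. If $r'=r$, then $f=M(g)$, and the tie-breaking rule gives $M(g)\succ_g e$, which is false. So $r'\succ_h r$. Thus every doctor sent to $h$ is better than $r$. In particular none of them is a placeholder, so $|M(h)|=y_h(t)$ and $h$ refuses $r$.
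\end{claimproof}

Define the \emph{excess vector} $z(t)\in\mathbb Z^{H_0}$ and two sets of thresholds by
\[
\begin{array}{llll}
z_h(t)=y_h(t)-q_h,\qquad & u_h=s,\qquad & l_h=s\qquad & (h\in H),\\[3pt]
z_\emptyset(t)=-\sum_{h\in H}z_h(t),\qquad & u_\emptyset=1, & l_\emptyset=s.
\end{array}
\]
By Claim~\ref{cl:stable}, it suffices to find a cutoff vector $t$ with
\begin{equation}
\label{eq:goal}
-l_h<z_h(t)<u_h\qquad\text{for all }h\in H_0 .
\end{equation}

\paragraph{Variation within a cell.}
For an option $e$ and $h\in H$, let $w_h(e)$ be the number of doctors that $e$ sends to $h$. Put $w_\emptyset(e)=s-\sum_{h\in H}w_h(e)$. Thus $w(e)$ is a non-negative vector indexed by $H_0$ whose entries sum to exactly $s$. Setting $b_h=q_h$ for $h\in H$ and $b_\emptyset=s|G|-\sum_{h\in H}q_h$, we have
\[
z_h(t)=\sum_{g\in G}w_h(e_g(t))-b_h\qquad(h\in H_0).
\]
For a cell $Q$, let $E_g(Q)$ be the set of options that $g$ takes at the vertices of $Q$. For $h\in H_0$ define
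\[
z^+_h(Q)=\sum_{g\in G}\ \max_{e\in E_g(Q)}w_h(e)-b_h,\qquad
z^-_h(Q)=\sum_{g\in G}\ \min_{e\in E_g(Q)}w_h(e)-b_h .
\]
Then $z^-_h(Q)\le z_h(v)\le z^+_h(Q)$ for every vertex $v$ of $Q$, with equalities if $Q=\{v\}$. Enlarging $Q$ can only increase $z^+_h$ and decrease $z^-_h$.

\begin{claim}
\label{cl:count}
Let $v$ be a vertex of a $d$-dimensional cell $Q$, and let $S\subseteq H_0$. Then
\[
\sum_{h\in S}\bigl(z^+_h(Q)-z_h(v)\bigr)\le sd
\qquad\text{and}\qquad
\sum_{h\in S}\bigl(z_h(v)-z^-_h(Q)\bigr)\le sd .
\]
\end{claim}
\begin{claimproof}
Call an option \emph{marginal} if it is entry $k+1$ of $L_h$ for some $h$ with $Q_h=[k,k+1]$. There are at most $d$ marginal options. Any other option is open either at all vertices of $Q$ or at none. So $E_g(Q)$ contains at most one non-marginal option, namely the best option of $g$ that is open at all vertices. It follows that
\begin{equation}
\label{eq:options}
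\sum_{g\in G}\bigl(|E_g(Q)|-1\bigr)\le d .
\end{equation}

Fix a group $g$, and write $E=E_g(Q)$ and $f=e_g(v)$. Since the vectors $w(e)$ are non-negative, $g$ contributes to the first sum
\[
\sum_{h\in S}\Bigl(\max_{e\in E}w_h(e)-w_h(f)\Bigr)\le\sum_{e\in E\setminus\{f\}}\ \sum_{h\in S}w_h(e)\le s(|E|-1).
\]
Its contribution to the second sum is 0 if $|E|=1$, and at most $\sum_{h\in S}w_h(f)\le s$ otherwise. So this too is at most $s(|E|-1)$. Both inequalities now follow from \eqref{eq:options}.
\end{claimproof}

\paragraph{The labelling.}
For a cell $Q$, let
\[
P(Q)=\{h\in H_0: z^+_h(Q)\ge u_h\},\qquad N(Q)=\{h\in H_0: z^-_h(Q)\le -l_h\},
\]
and let $Z(Q)=\{h\in H:Q_h=\{0\}\}$. The sets $P(Q)$ and $N(Q)$ can only grow when $Q$ grows. We label $Q$ by the following rules, resolving any remaining choice by a fixed order on $H_0$.
\begin{enumerate}
\item[(R1)] If $P(Q)\not\subseteq N(Q)$, choose $\lambda(Q)\in P(Q)\setminus N(Q)$, taking a hospital rather than $\emptyset$ if possible.
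\item[(R2)] If $P(Q)\subseteq N(Q)$, choose $\lambda(Q)\in H_0\setminus(N(Q)\cup Z(Q))$.
\end{enumerate}
Under either rule we have $\lambda(Q)\notin N(Q)$.

\begin{claim}
\label{cl:label}
The labelling is well defined and satisfies (B1) and (B2).
\end{claim}
\begin{claimproof}
If $h\in Z(Q)$, then no option using $h$ is open at any vertex $v$ of $Q$. Hence $z_h(v)=z^+_h(Q)=-q_h\le0$.

Suppose that no choice is available in (R2), so that $R=H_0\setminus Z(Q)$ is contained in $N(Q)$. Let $d=\dim Q$ and let $v$ be a vertex of $Q$. The entries of $z(v)$ sum to 0, and those indexed by $Z(Q)$ are non-positive, so $\sum_{h\in R}z_h(v)\ge0$. The set $R$ contains $\emptyset$ and the $d$ free coordinates. Therefore
\[
\sum_{h\in R}\bigl(z_h(v)-z^-_h(Q)\bigr)\ge\sum_{h\in R}l_h\ge sd+1,
\]
contrary to Claim~\ref{cl:count}. So the labelling is well defined.

If $Q_h=\{0\}$, then $h\notin P(Q)$ and $h\in Z(Q)$, so neither rule chooses $h$. This is (B1). If $Q_h=\{T_h\}$, then all $q_h+s$ placeholders of $h$ take $h$ at every vertex of $Q$. Hence $z^+_h(Q)\ge z^-_h(Q)\ge s$, and $h\in P(Q)\setminus N(Q)$. So (R1) applies and chooses a hospital. This is (B2).
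\end{claimproof}

By Lemma~\ref{lem:sperner}, there is a fully labelled flag. The next claim completes the proof.

\begin{claim}
\label{cl:flag}
If $Q^0\subset\dots\subset Q^n$ is fully labelled and $Q^0=\{v\}$, then $v$ satisfies \eqref{eq:goal}.
\end{claim}
\begin{claimproof}
Note that $v$ is a vertex of every cell of the flag. If all these cells were labelled by (R1), then $P(Q^n)$ would contain every label. This would give
\[
\sum_{h\in H_0}\bigl(z^+_h(Q^n)-z_h(v)\bigr)\ge\sum_{h\in H_0}u_h\ge sn+1,
\]
contrary to Claim~\ref{cl:count}. So there is a least $d$ such that $Q^d$ is labelled by (R2). Put $S=N(Q^d)$.

For $i<d$ we have $\lambda(Q^i)\in P(Q^i)\subseteq P(Q^d)\subseteq S$. For $i\ge d$ we have $\lambda(Q^i)\notin N(Q^i)$ and $S\subseteq N(Q^i)$, so $\lambda(Q^i)\notin S$. Every element of $H_0$ occurs exactly once as a label. Consequently
\[
S=\{\lambda(Q^0),\dots,\lambda(Q^{d-1})\}\qquad\text{and}\qquad |S|=d .
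\]

Suppose that $d\ge1$. Then $S\subseteq P(Q^{d-1})$ and $S=N(Q^d)$. We have $u_h+l_h=2s$ for every hospital $h$, and $u_\emptyset+l_\emptyset=s+1\le 2s$. Hence
\[
\sum_{h\in S}\bigl(z^+_h(Q^{d-1})-z^-_h(Q^d)\bigr)\ge\sum_{h\in S}(u_h+l_h)\ge 2s(d-1)+s+1=s(2d-1)+1 .
\]
On the other hand, Claim~\ref{cl:count}, applied to $Q^{d-1}$ and to $Q^d$, shows that the left-hand side is
\[
\sum_{h\in S}\bigl(z^+_h(Q^{d-1})-z_h(v)\bigr)+\sum_{h\in S}\bigl(z_h(v)-z^-_h(Q^d)\bigr)\le s(d-1)+sd=s(2d-1).
\]
This contradiction shows that $d=0$. Thus $N(Q^0)=S$ is empty, and so is its subset $P(Q^0)$. This is exactly \eqref{eq:goal}.
\end{claimproof}
\end{proof}

\begin{remark}
The proof uses only that $u_\emptyset$ and $l_\emptyset$ are positive integers with sum $s+1$. So the range $\{0,\dots,s-1\}$ for the total change may be replaced by any $s$ consecutive integers that include 0. For couples, we may therefore require instead that the total capacity stays the same or drops by 1.
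\end{remark}

\subsection{Sub-responsive and sub-complete preferences}
For the couples studied in \cite{CMMT}, the conclusion of Theorem~\ref{thm:couples} can be reached efficiently. We assume that the members' individual rankings are given.

\begin{theorem}
\label{thm:linear}
If every couple is sub-responsive and sub-complete, then a capacity vector $\bq'$ as in Theorem~\ref{thm:couples}, together with a matching that is firmly stable with respect to $\bq'$, can be found in $\mathcal O(m)$ time.
\end{theorem}
\begin{proof}
We use the graph of \cite{CMMT}. It has a node of capacity $q_h$ for each hospital $h$ and a node of capacity 1 for each doctor. Each doctor is joined to the hospitals to which he can be sent, and both sides keep their rankings. Couples are of three kinds.
\begin{itemize}
\item If $\emptyset$ lies in both $B_1$ and $B_2$, the couple is \emph{separable} and nothing is added.
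\item If $\emptyset$ lies in just one of them, say $B_2$, the couple is \emph{half-separable}. Add an edge $c_1c_2$, ranked last by $c_1$ and first by $c_2$.
\item Otherwise the couple is \emph{connected}. For $(i,j)\in\{(1,2),(2,1)\}$, add a path $c_i,a_i,b_i,c_j$ with two new nodes of capacity 1. Each of $c_i,a_i,b_i$ ranks its successor on the path first, and $c_j$ ranks $b_i$ last.
\end{itemize}

Let $x$ give each edge a weight in $\{0,\frac12,1\}$, so that the total weight at each node is at most its capacity. A node is \emph{saturated} if equality holds. An edge is \emph{dominated} at an endpoint if that endpoint is saturated and has no worse edge of positive weight. One can find in $\mathcal O(m)$ time such an $x$ for which every edge of weight less than 1 is dominated at some endpoint (\cite{Tan91,Fle10}; see \cite{CMMT}).

\paragraph{Structure of $x$.}
We recall two facts from \cite{CMMT}. First, a node with an edge of weight $\frac12$ is saturated and has exactly two such edges. To see this, orient each such edge towards a node where it is dominated. A node receives at most one edge. If it receives one, it is saturated, so by parity it also sends one. Comparing the total numbers sent and received gives the fact.

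Second, if two nodes have capacity 1 and one ranks the other first, then the other is saturated. This is because the edge between them either has weight 1 or is dominated at the other node.

Let $\mu(r)$ be the total weight between a doctor $r$ and the hospitals. By the first fact, $\mu(r)\in\{0,1\}$ for single doctors and for members of separable couples.

In a half-separable couple, $c_1$ is saturated. If $x(c_1c_2)>0$, then $c_2$ is saturated too, and $\mu(c_1)=\mu(c_2)=1-x(c_1c_2)$. Otherwise $\mu(c_1)=1$ and $\mu(c_2)\in\{0,1\}$.

In a connected couple all six nodes are saturated, so $x(c_ia_i)=x(b_ic_j)$ on both paths. Hence $\mu(c_1)=\mu(c_2)=1-x(b_1c_2)-x(b_2c_1)$.

Thus the doctors with $\mu(r)=\frac12$ form whole couples, say $k$ of them.

\paragraph{Rounding.}
Select all doctors with $\mu(r)=1$, and both members of any $\lceil k/2\rceil$ of these $k$ couples. Let $M$ send each selected doctor to the best hospital to which he has an edge of positive weight, and leave the other doctors unmatched. By sub-completeness and the description above, every group receives one of its options. Set $q'_h=|M(h)|$ if $h$ is saturated, and $q'_h=q_h$ otherwise.

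All doctor--hospital edges of weight 1 are used by $M$, and none of weight 0 is. So, by the first fact, $|M(h)|$ differs from the total weight at $h$ by at most 1, and it equals that weight if $h$ is unsaturated. Therefore $M$ respects $\bq'$, we have $|q'_h-q_h|\le1$, and
\[
\sum_{h}(q'_h-q_h)=\sum_h|M(h)|-\sum_r\mu(r)=2\lceil k/2\rceil-k\in\{0,1\}.
\]

\paragraph{Stability.}
Let $e\succ_g M(g)$. It suffices to find $r\in g$ with $h=e(r)\in H$ such that $r\notin M(h)$ and the edge $rh$ is not dominated at $r$. Indeed, then $x(rh)<1$, so the edge is dominated at $h$, and $h$ refuses $r$.

Suppose first that $g$ is an unmatched couple that is half-separable or connected. Then $\mu(c_1)<1$, so one of $x(c_1c_2)$, $x(b_2c_1)$, $x(b_1c_2)$ is positive. Take $r$ to be the member who ranks this edge last. Every non-null option sends $r$ to a hospital, and no hospital edge is dominated at $r$.

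In every other case, some member $r$ strictly prefers $e(r)$ to his position in $M$. This is clear if $g$ is single or unmatched. If $g$ is a matched couple with $M(g)=(m_1,m_2)$ and $e=(e_1,e_2)$, and neither member improves, then sub-responsiveness gives $(m_1,m_2)\succeq_g(m_1,e_2)\succeq_g(e_1,e_2)$, a contradiction. (The middle pair is non-null, as $m_1=\emptyset$ would force $e_1=\emptyset$.) Since $\emptyset$ is ranked last, $h=e(r)$ is a hospital.

If $r$ is matched, he has an edge of positive weight that is worse than $rh$. If $r$ is unmatched, then he is single, or belongs to a separable couple, or is the member $c_2$ of a half-separable couple with $x(c_1c_2)=0$. In each of these cases he is unsaturated. So $rh$ is not dominated at $r$.
\end{proof}

The total change cannot be forced to be 0 here either. Wu, Xu and Bir\'o \cite[Section~4.2]{WXB26} give a sub-responsive and sub-complete instance that has no stable matching when each capacity changes by at most 1 and the total is preserved.

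\section{Lower bounds and hardness results}
\label{sec:neg}
\subsection{Narrower ranges of capacities}
Theorem~\ref{thm:groups} allows each capacity to take $2s-1$ consecutive values. We now show that $2s-2$ values are too few, even with no restriction on the total. The construction is a chain of Boolean constraints, modelled on the Hessenberg pattern from the theory of sign-nonsingular matrices \cite{BS95}.

\begin{theorem}
\label{thm:lower}
For every $s\ge2$ there is an \hrg\ instance, with groups of size $s$, that has no stable matching with respect to any capacity vector in $\{1,\dots,2s-2\}^H$. For $s=2$, every couple is sub-responsive, and every non-null option sends the two members to two distinct hospitals.
\end{theorem}
\begin{proof}
Let $p=s-1$ and $k=4p+2$. There are hospitals $h_0,\dots,h_k$ and groups $g_0,\dots,g_k$. The group $g_i$ consists of a \emph{leader} $r_i$ and $p$ \emph{followers}. In addition, each doctor has a private hospital, his \emph{home}, to which nobody else can be sent.

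Each group $g_i$ has two \emph{plans}. A member whose destination is not specified below is sent home.
\begin{itemize}
\item \emph{Plan 1} sends $r_i$ to $h_i$. It sends the followers to $h_{i-1}$ if $i\ge2$, and to $h_1$ if $i=0$.
\item \emph{Plan 0} sends the followers to $h_{i+1}$ if $1\le i\le k-1$. It sends $r_i$ to $h_0$ if $1\le i\le 2p$, and to $h_k$ if $i\in\{2p+1,2p+3,\dots,4p-1\}$.
\end{itemize}
The options of \emph{kind 1} arise from plan 1 by sending any set of followers home. The options of \emph{kind 0} arise from plan 0 by sending any set of members home. These are all the non-null options. The group prefers kind 1 to kind 0. Within a kind it prefers to have fewer members at home, with ties broken arbitrarily.

The \emph{guests} of $h_i$ are the doctors other than $r_i$ whom some plan sends to $h_i$. They are as follows.
\[
\begin{array}{ll}
h_0: & \text{the leaders of } g_1,\dots,g_{2p}\text{ (plan 0)};\\
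h_1: & \text{the followers of } g_0\text{ and of } g_2\text{ (plan 1)};\\
h_i\ (2\le i<k): & \text{the followers of } g_{i-1}\text{ (plan 0) and of } g_{i+1}\text{ (plan 1)};\\
h_k: & \text{the followers of } g_{k-1}\text{ and the leaders of } g_{2p+1},g_{2p+3},\dots,g_{4p-1}\text{ (plan 0)}.
\end{array}
\]
So each $h_i$ has exactly $2p$ guests, none of whom belongs to $g_i$. It ranks them in any order, followed by $r_i$ in last place.

For $s=2$, no hospital is available to both members of a couple. Each couple is sub-responsive, with each member ranking his plan 1 hospital above his plan 0 hospital, and both above his home (omitting those that are not specified).

Suppose that $M$ is stable for some capacities in $\{1,\dots,2p\}$. We use one simple type of blocking. Suppose that an option $e\succ_g M(g)$ brings at most one new doctor to each hospital, and that each hospital receiving a new doctor has a free post, or has a worst assignee who is outside $g$ and worse than the new doctor. Then $g$ blocks with $e$. This holds under the choice-based definition and, for $s=2$, under Definition~\ref{def:mm}.

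In particular no group has its null option, as it would block by going home. Let $x_i\in\{0,1\}$ be the kind of $M(g_i)$, so that $x_i=1$ exactly when $r_i\in M(h_i)$. Call a guest of $h_i$ from the group $g_j$ \emph{due} if plan $x_j$ sends him to $h_i$. A guest who is not due is not at $h_i$. A guest who is due is either at $h_i$ or at home.

\begin{claim}
\label{cl:gate}
If no guest of $h_i$ is due, then $x_i=1$. If all guests of $h_i$ are due, then $x_i=0$.
\end{claim}
\begin{claimproof}
If no guest is due and $x_i=0$, then $h_i$ is empty. So $g_i$ blocks with the option that sends $r_i$ to $h_i$ and the followers home.

If all guests are due and $x_i=1$, then some guest is at home, because $h_i$ holds $r_i$ and has capacity at most $2p$. Moving this guest to $h_i$ gives his group a better option of the same kind. The group blocks with it, since $h_i$ ranks $r_i$ last.
\end{claimproof}

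Applying Claim~\ref{cl:gate} to the four lines of the list of guests, and noting that $k-1=4p+1$, we obtain the following.
\begin{enumerate}
\item[(a)] If $x_1=\dots=x_{2p}$, then $x_0=x_1$.
\item[(b)] If $x_0=x_2$, then $x_1\ne x_0$.
\item[(c)] For $2\le i<k$, if $x_{i-1}\ne x_{i+1}$, then $x_i=x_{i-1}$.
\item[(d)] If $x_{2p+1}=x_{2p+3}=\dots=x_{4p+1}$, then $x_k=x_{4p+1}$.
\end{enumerate}
By (a) and (b), the values $x_1,\dots,x_{2p}$ are not all equal. So $x_j\ne x_{j+1}$ for some $j$ with $1\le j<2p$. By (c), $x_{i-1}\ne x_i$ implies $x_{i+1}=x_{i-1}$, so the sequence $x_j,x_{j+1},\dots,x_k$ alternates. Hence $x_{2p+1}=x_{2p+3}=\dots=x_{4p+1}\ne x_k$, which contradicts (d).
\end{proof}

For $s=2$ this instance belongs to the model of \cite{WXB26}, and the usual definitions of stability agree on it. Giving every hospital capacity 1 shows that changes in $\{0,1\}$ do not suffice, which settles the second open case of \cite{WXB26}. More generally, we have a complete characterisation.

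\begin{corollary}
\label{cor:windows}
Let $s\ge2$ and $\alpha,\beta\ge0$ be integers. The following are equivalent.
\begin{enumerate}
\item[(i)] Every instance with groups of size at most $s$ and capacities at least $\alpha$ has a stable matching with respect to some $\bq'$ with $q_h-\alpha\le q'_h\le q_h+\beta$ for all $h\in H$.
\item[(ii)] $\alpha+\beta\ge 2s-2$.
\end{enumerate}
In particular, if capacities in \hrc\ may only increase, then two extra posts per hospital always suffice and are sometimes needed.
\end{corollary}
\begin{proof}
If (ii) holds, apply Theorem~\ref{thm:groups} to the capacities $q_h-\alpha+s-1$. This gives $q_h-\alpha\le q'_h\le q_h-\alpha+2s-2$. If (ii) fails, give every hospital in the instance of Theorem~\ref{thm:lower} capacity $\alpha+1$. Then every permitted $\bq'$ lies in $\{1,\dots,2s-2\}^H$.
\end{proof}

\begin{remark}
\label{rem:zero}
Theorem~\ref{thm:couples} may reduce a capacity from 1 to 0. This cannot be avoided, as the instance of Theorem~\ref{thm:lower} with $s=2$ and unit capacities shows.
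\end{remark}

\subsection{The complexity of the search problem}
\label{sec:ppad}
We use two known results.

The first is that approximate Brouwer fixed points can be found in PPAD \cite{Pap94,EY10}, in the following form. Suppose that each input determines, in polynomial time, a box $K$ and a rational $\varepsilon>0$. Suppose that it also determines a map $F:K\to K$ that can be evaluated at rational points in polynomial time and has a polynomially bounded Lipschitz constant. Then finding a rational $x\in K$ with $\|F(x)-x\|_\infty<\varepsilon$ is in PPAD.

The second is due to Cs\'aji \cite[Section~5]{Csa26}. For every fixed $r\ge1$ it is PPAD-hard, given an \hrc\ instance, to find a capacity vector $\bq'$ with $\|\bq'-\bq\|_\infty\le r$ and a matching that is stable with respect to $\bq'$.

\begin{theorem}
\label{thm:ppad}
Finding a capacity vector and a matching as in Theorem~\ref{thm:groups}, where $s$ is the largest size of a group, is in PPAD. Finding a capacity vector and a matching as in Theorem~\ref{thm:couples} is PPAD-complete.
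\end{theorem}
\begin{proof}
Hardness is the case $r=1$ of Cs\'aji's result, so we only need to prove membership.

Let $\nu$ be the number of doctors. If $q_h>\nu+s$, we replace $q_h$ by $\nu+s$ and add the difference back to $q'_h$ at the end. The modified capacity of $h$ exceeds $\nu$ both before and after this addition, so $h$ is never full and firm stability is unaffected. Hence the construction in the proof of Theorem~\ref{thm:groups} has polynomial size.

Labels can be computed in polynomial time. Given a cell $Q$ and an option $e$ of a group $g$, let $v^e$ be the vertex of $Q$ that takes the upper value in exactly those free coordinates $Q_h=[k,k+1]$ for which $e$ is entry $k+1$ of $L_h$. If $g$ takes $e$ at a vertex $v$ of $Q$, then $v^e\le v$ and $e$ is open at $v^e$, so $g$ also takes $e$ at $v^e$. Thus $E_g(Q)=\{e:e_g(v^e)=e\}$. From these sets we compute $z^{\pm}(Q)$ and then $\lambda(Q)$.

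Now consider the map $F$ from the proof of Lemma~\ref{lem:sperner}. Given $x\in K$, let $v$ be a nearest integer point. Order the coordinates so that the distances $|x_h-v_h|$ are $\delta_1\ge\dots\ge\delta_n$, and put $\delta_{n+1}=0$. Obtain $Q^i$ from $\{v\}$ by freeing the first $i$ coordinates in the direction of $x$; where the distance is 0, use any fixed direction that stays in $K$. Then
\[
x=\sum_{i=0}^n\mu_i\,c(Q^i),\qquad\text{where }\mu_0=1-2\delta_1\text{ and }\mu_i=2(\delta_i-\delta_{i+1})\text{ for }i\ge1 .
\]
So $F(x)$ can be computed from $n+1$ labels. On each simplex every $\mu_i$ is 4-Lipschitz in the maximum norm, and $F$ moves each centre by $\frac12$. Hence $F$ is $(2n+3)$-Lipschitz.

Finding $x$ with $\|F(x)-x\|_\infty<1/(4n)$ is therefore in PPAD. By \eqref{eq:approx}, the flag just computed from such an $x$ is fully labelled. By Claims~\ref{cl:flag} and~\ref{cl:stable}, its vertex $v$ yields the required capacities and matching.
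\end{proof}

\section{Conclusions and open problems}
\label{sec:conc}
One post per hospital, and one post overall, is exactly the flexibility needed to guarantee a stable matching with couples. Assumptions on the couples' preferences play no part in this guarantee. They do affect the cost of finding the matching, and whether capacity reductions can be avoided.

Two questions remain. For groups of size $s\ge3$ we have shown that the bound $s-1$ per hospital is optimal, but we have not shown this for the bound $s-1$ on the total change. Also, the search problem for couples is solvable in linear time under sub-responsiveness and sub-completeness, and is PPAD-complete in general. It would be useful to know which classes of preferences between these two admit polynomial-time algorithms.

\end{document}
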